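\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\title{The emergence of a giant component in every colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Random edges on $n$ vertices arrive one at a time, and each must be given one of $r$ colours as it arrives. Bohman, Frieze, Krivelevich, Loh and Sudakov showed that the number of edges needed to create a giant component in every colour lies between $\Omega(n\log r)$ and $O(n\sqrt r)$, and left this gap open. We show that this number is
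\[
\bigl(\log r-\log\log r-(\log 2)\log^* r+O(1)\bigr)\frac n2,
\]
where $\log^*$ is the iterated logarithm. We also show that the same expression, divided by $r$, is the number of rounds needed to create a giant component in the Achlioptas process with $r$ choices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
This paper concerns the following one-player game, which we call the \emph{colouring game}. A sequence of edges is drawn independently and uniformly from the pairs of an $n$-element set. The player must assign one of $r$ colours to each edge before seeing the next one. Her aim is to create, as early as possible, a \emph{giant} component, that is, one of order $\Omega(n)$, in each of the $r$ colour classes.

For $r=1$ there is nothing to decide, and by the theorem of Erd\H{o}s and R\'enyi \cite{ER60} whp\footnote{An event holds \emph{whp} (with high probability) if its probability tends to $1$ as $n\to\infty$. The number $r$ is always fixed in this limit.} the giant appears after about $n/2$ edges. For $r\ge2$ the game was introduced by Bohman, Frieze, Krivelevich, Loh and Sudakov \cite{BFKLS}. They studied four problems, in which giants are to be created or avoided, online or offline. They solved both offline problems (for offline avoidance see also \cite{SST10}), and they determined the threshold for online avoidance asymptotically in $r$. For online creation, however, their bounds are exponentially far apart.

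\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{BFKLS}}]\label{t:old}
In the colouring game the following hold.
\begin{enumerate}[(a)]
\item There is a constant $c\approx0.043$ such that, for every strategy, after $(c\log_2r)n$ edges whp some colour class has only components of order $O(\log n)$.
\item There are constants $c_r$, with $c_r\sim\sqrt r/2$ as $r\to\infty$, such that for every $\eps>0$ some strategy whp creates a giant in every colour within $(c_r+\eps)n$ edges.
\end{enumerate}
\end{theorem}

\noindent To our knowledge neither bound has been improved since, and it was not known whether the true dependence on $r$ is polynomial. By contrast, a player who sees all the edges in advance needs only $(1+\eps)n/2$ of them for any fixed $r$, see \cite{BFKLS}.

A closely related game is the \emph{Achlioptas process with $r$ choices}. In each round the player is offered $r$ independent uniformly random edges and adds one of them to her graph. The original question, settled by Bohman and Frieze \cite{BF01}, was whether two choices allow her to delay the giant. The opposite aim was studied for $r=2$ by Bohman and Kravitz \cite{BK06} and by Flaxman, Gamarnik and Sorkin \cite{FGS05}, who showed that the online threshold lies strictly between $n/4$ and $n/2$; see also Spencer and Wormald \cite{SW07}. For large $r$ we know only of the elementary bounds. About $n/(2r)$ rounds are needed for the offered edges to contain a giant at all, and $O(n/\sqrt r)$ rounds suffice if the player favours edges inside a fixed set of $n/\sqrt r$ vertices.

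\subsection{Main results}
All logarithms are natural, and $\log^*r$ is the number of times the logarithm must be applied to $r$ to obtain a value of at most $1$. For $r\ge3$ let
\[
\tau(r):=\log r-\log\log r-(\log2)\log^*r .
\]
Our main result locates the threshold of the colouring game up to an additive error of $O(n)$, uniformly in $r$.

\begin{theorem}\label{t:colour}
There is an absolute constant $C_0$ such that the following hold in the colouring game for every $r\ge3$.
\begin{enumerate}[(a)]
\item For every strategy, after at most $(\tau(r)-C_0)\frac n2$ edges whp some colour class has no component of order larger than $n^{4/5}$.
\item There is a strategy for which, after $(\tau(r)+C_0)\frac n2$ edges, whp every colour class has a component of order at least $\frac n{90r}$.
\end{enumerate}
\end{theorem}

Thus the lower bound in Theorem~\ref{t:old} has the right order of magnitude, and the threshold is asymptotic to $\frac12n\log r$ as $r\to\infty$. The same proof applies to the Achlioptas process.

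\begin{theorem}\label{t:achlioptas}
There is an absolute constant $C_0$ such that the following hold in the Achlioptas process with $r\ge3$ choices.
\begin{enumerate}[(a)]
\item For every strategy, after at most $(\tau(r)-C_0)\frac n{2r}$ rounds whp there is no component of order larger than $n^{4/5}$.
\item There is a strategy for which, after $(\tau(r)+C_0)\frac n{2r}$ rounds, whp there is a component of order at least $\frac n{90r}$.
\end{enumerate}
\end{theorem}

\subsection{Proof outline and key ideas}\label{s:outline}
Let us measure time so that each vertex meets new edges at rate one. A tree which takes every edge joining it to a new vertex then grows like $e^t$. Once each colour has $n/r^2$ disjoint trees of order $\Theta(r)$, the edges between trees of the same colour produce giants in bounded time. The three terms of $\tau(r)$ reflect how quickly such trees can be built.
\begin{enumerate}[(1)]
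\item Growing them from single vertices takes time $\log r$.
\item We can start far more trees than we need, and keep only those which happen to have order $\Omega(\log r)$ at time $1$. This saves $\log\log r$.
\item If we hold $\nu$ times as many trees as we need, we can wait for the rare edges which join two trees of the same colour, and keep only the merged pairs. This doubles the order of the trees and so saves $\log2$. The surplus falls from $\nu$ to a power of $\log\nu$, so the step can be repeated about $\log^*r$ times.
\end{enumerate}

The third step is the delicate one. To collect enough merged pairs, we need a long period, of length $N$ say, during which a proportion $\beta$ of the vertices is covered by trees, with $\beta N$ large. But then the trees compete: two of them may want the same edge or, in the Achlioptas process, different edges of the same round. Settling these conflicts arbitrarily could shrink the trees by a factor $e^{-\Theta(\beta N)}$, which far outweighs the factor $2$ that we hope to gain.

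To overcome this we use a priority rule resembling the key idea of Cooley, Do, Erde and Missethan \cite{CDEM} on rainbow trees in randomly coloured random graphs (developed further by Bell and Frieze \cite{BF23}). They protect the core of the giant. When two edges of the surrounding forest have the same colour, they give up the one with the smaller \emph{bridge number}, which is the number of vertices cut off by its deletion. An arbitrary choice would cost a constant proportion of the giant, whereas this choice costs a vanishing one.

An online player cannot see the bridge numbers, but she can plan them. We give each tree a deadline $s$, at which it is either merged or abandoned. An edge added to it at time $t$ will carry a branch of expected order about $e^{s-t}$ at the deadline. In every conflict we give up the claim with the smaller planned bridge number, and we always protect the trees which have already merged. A tree then loses only to trees with later deadlines. These are exponentially rarer, and the total loss is a factor $1-O(\beta)$, whatever the value of $N$. This is what makes our upper and lower bounds meet.

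For the lower bounds we follow \cite{BFKLS,BK06,SW07} in tracking the susceptibility, but we combine it with potentials which only see components beyond a front moving like $e^t$. Growth by single vertices is exactly cancelled by the motion of the front, and two components behind the front cannot merge into one beyond twice the front. We show that the front needs to be doubled at most $\log^*r$ times.

Two further ingredients are borrowed. Growing many trees leaf by leaf and continuing with the successful ones is in the spirit of the strategies of Frieze, Krivelevich and Michaeli \cite{FKM}. Our last step is a sprinkling argument of the kind used by Ajtai, Koml\'os and Szemer\'edi \cite{AKS82}.

\subsection{Outline of the paper}
Section~\ref{s:prelim} sets up a common framework for the two games and analyses the rule for settling conflicts. Theorems~\ref{t:colour} and~\ref{t:achlioptas} are proved together in Section~\ref{s:proof}, and Section~\ref{s:discussion} contains some open problems.

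\section{Preliminaries}\label{s:prelim}

\subsection{Asymptotics}
Terms $o(1)$ refer to $n\to\infty$ and may depend on $r$. The constants implicit in $O(\cdot)$ are absolute, while those in $O_r(\cdot)$ may depend on $r$. We do not round quantities which tend to infinity with $n$. We write $\log^{(i)}$ for the $i$-fold iterate of the logarithm.

We may assume that $r$ is larger than any given absolute constant. Indeed, for bounded $r$ and large $C_0$, part (a) of either theorem is trivial, and part (b) follows from \cite{ER60} if the player makes her choices at random.

\subsection{Continuous time}
In the colouring game we let the edges arrive according to a Poisson process of rate $\frac{n-1}2$. In the Achlioptas process we let the rounds arrive at rate $\frac{n-1}{2r}$, and we regard the player's graph as the only colour class. In both games, \emph{each pair of vertices is then offered at rate $1/n$}.

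The player can generate the arrival times herself, and the number of arrivals up to a fixed time is concentrated. It therefore suffices to prove parts (a) at a time $\tau(r)-O(1)$ and parts (b) at a time $\tau(r)+O(1)$. Any random bits used by a strategy are treated as known at time $0$.

As in \cite{BFKLS}, a pair may be offered more than once. We allow it to receive a second colour, which only strengthens the lower bounds. Our strategy could equally well ignore repeated pairs. Whp each vertex lies in at most $\log n$ offered pairs, so this would change the rates below by factors $1-o(1)$.

\subsection{A martingale bound}
The following standard fact lets us replace a sum of jumps by the integral of its expected rate of change, that is, by its \emph{compensator}.

\begin{lemma}\label{l:mart}
Let $T$ be fixed and let $b=o(\sqrt n)$. Suppose that $Z(0)=0$ and that $Z$ changes only at arrivals, by $\xi/n$, where $|\xi|\le b$ and $\xi$ is determined by the time, the history and the offered edges. If $\bar Z$ is the compensator of $Z$, then whp $\sup_{t\le T}|Z(t)-\bar Z(t)|=o(1)$.
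\end{lemma}

\begin{proof}
The process $Z-\bar Z$ is a martingale whose variance at time $T$ is at most $Tn(b/n)^2=o(1)$. Now apply Doob's maximal inequality.
\end{proof}

\subsection{Competing blocks}\label{s:blocks}
A \emph{block} of colour $j$ is a set of vertices which is contained in a single component of colour $j$. Any subset of a block is again a block. Our strategy maintains a collection of blocks which are pairwise disjoint, even if their colours differ. The blocks are grouped into \emph{families}, and the families are linearly ordered by \emph{rank}. A vertex has the rank of its family, and vertices lying in no block rank below all others.

If $vw$ is offered and $v$ has strictly higher rank than $w$, then the block of $v$ \emph{claims} this edge. To \emph{grant} the claim is to give $vw$ the colour of this block and to move $w$ into it. We always use the following rule.
\begin{quote}
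\emph{Priority rule.} In the colouring game, grant every claim. In the Achlioptas process, grant a claim of highest rank in each round which contains a claim.
\end{quote}
If there is no claim, the player acts arbitrarily unless we say otherwise. Note that the rule keeps the blocks disjoint, and that a block which loses a vertex is still a block.

The \emph{load} of a set of families is $r/n$ times the largest number of vertices that they hold in any one colour. Families of load $\Lambda$ hold at most $\Lambda n$ vertices in the colouring game, and exactly $\Lambda n/r$ vertices in the Achlioptas process.

\begin{lemma}\label{l:rates}
Let $B$ be a block in a family $\cF$, and let $\Lambda$ be the load of $\cF$ together with all families of higher rank. Under the priority rule, $B$ gains vertices at rate at most $|B|$, and its rate of gain minus its rate of loss is at least $(1-2\Lambda)|B|$. If $\cF$ has the highest rank, then $B$ loses no vertices.
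\end{lemma}

\begin{proof}
The first and last assertions are clear. Let $W$ be the set of vertices of rank at least that of $\cF$, and let $\mu=|W|/n$. Edges from $B$ to the complement of $W$ are offered at rate $(1-\mu)|B|$, and $B$ loses vertices at rate at most $\mu|B|$. In the colouring game $\mu\le\Lambda$, and we are done.

In the Achlioptas process $\mu=\Lambda/r$. A claim of $B$ is granted whenever the other $r-1$ edges of the round avoid $W$, which has probability at least $1-2(r-1)\mu$. The net rate is therefore at least
\[
\bigl((1-\mu)(1-2(r-1)\mu)-\mu\bigr)|B|\ge(1-2r\mu)|B|.\qedhere
\]
\end{proof}

Our strategy will also \emph{transfer} boundedly many vertices at a time from one family to another. The \emph{mass} of a family in a given colour at time $t$ is $e^{-t}/n$ times the number of vertices it holds in that colour. Thus transferring one vertex at time $t$ moves a mass of $e^{-t}/n$.

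\begin{lemma}\label{l:mass}
Let $z(t)$ be the mass of a family $\cF$ in a given colour, let $y(t)$ be the net mass of this colour transferred into $\cF$ up to time $t$, and let $\Lambda(t)$ be as in Lemma~\ref{l:rates}. Then whp, uniformly on any fixed time interval $[0,T]$,
\[
-2\int_0^t\Lambda(s)z(s)\dd s-o(1)\le z(t)-z(0)-y(t)\le o(1).
\]
\end{lemma}

\begin{proof}
Between arrivals we have $z'=-z$. By Lemma~\ref{l:rates}, the jumps of $z$ caused by granted claims have a compensator whose derivative lies between $(1-2\Lambda)z$ and $z$. The statement follows from Lemma~\ref{l:mart}.
\end{proof}

\section{Proof of Theorems~\ref{t:colour} and~\ref{t:achlioptas}}\label{s:proof}

\subsection{The subcritical regime}\label{s:sub}
Throughout this subsection we fix an arbitrary strategy in either game, and we set
\[
S:=\tau(r),\qquad u=u(t):=S-t,\qquad K:=n^{1/5}.
\]
Given a colour, let $a(t)$ be the number of edges which have received it up to time $t$, divided by $n$. We call the colour \emph{frugal} if
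\begin{equation}\label{e:frugal}
\int_0^S(1+u)^{-2}\dd a(t)\le\frac1r .
\end{equation}
Note that $\int_0^S(1+u)^{-2}\dd t<1$. By Lemma~\ref{l:mart}, whp the left-hand side of \eqref{e:frugal}, summed over all colours, is at most $\frac12+o(1)$ in the colouring game and at most $\frac1{2r}+o(1)$ in the Achlioptas process. So in both games whp some colour is frugal. Since the number of colours is fixed, parts (a) of both theorems follow from the next proposition.

\begin{proposition}\label{p:sub}
There is a deterministic time $t^*\ge S-O(1)$ such that, for each colour, whp either the colour is not frugal or it has no component of order larger than $n^{4/5}$ at time $t^*$.
\end{proposition}

Fix a colour. Below, $C$ and $C'$ range over its components at time $t$, including isolated vertices. Let
\[
\theta=\theta(t):=-\log\left(1-\tfrac12e^{-t}\right),
\]
so that $\theta<1$ and
\begin{equation}\label{e:theta}
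\theta'=-(e^\theta-1),\qquad \tfrac12e^u\le e^S\theta\le e^u .
\end{equation}
We will bound the truncated susceptibility
\[
Y(t):=\frac1n\sum_{|C|\ge2}|C|\min\{|C|,K\}.
\]
For $B\ge1$, let $Y_B(t)$ be the same sum restricted to the components with $\theta|C|>B$. To control such components, for $A\ge1$ we define $g_A(z):=\min\{e^{z-A},1\}$ and
\[
\psi_{A,t}(y):=\int_{-\infty}^{\theta K}\max\{y-z,0\}\,g_A(z)\dd z,
\qquad
p_A(t):=\frac{e^{2S}}n\sum_C\psi_{A,t}(\theta|C|).
\]
The function $\psi_{A,t}(y)$ is non-increasing in both $A$ and $t$. Its second derivative in $y$ equals $g_A(y)$ for $y<\theta K$ and vanishes for $y>\theta K$. The values of $A$ that we use do not depend on $n$, so we may assume that $2A\le\theta K$ for all $t\le S$.

\begin{lemma}\label{l:static}
For $0<\eps\le1$ we have $e^{2S}\theta^2\,Y_{(1+\eps)A}\le8\eps^{-2}p_A$. In particular, $Y_{2A}\le32e^{-2u}p_A$.
\end{lemma}

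\begin{proof}
Suppose that $y=\theta|C|>(1+\eps)A$, and let $\hat y=\min\{y,\theta K\}\ge(1+\eps)A$. Then
\[
\psi_{A,t}(y)\ge\int_A^{\hat y}(y-z)\dd z\ge\frac{(y-A)(\hat y-A)}2\ge\frac{\eps^2}8\,y\hat y=\frac{\eps^2}8\,\theta^2|C|\min\{|C|,K\}.
\]
Summing over $C$ gives the first statement, and the second follows from \eqref{e:theta}.
\end{proof}

\begin{lemma}\label{l:drift}
Fix $A\ge1$, $0<\eps\le1$ and $A'\ge2(1+\eps)A+4S$. Whp the following hold uniformly for $0\le s\le s'\le S$, where all integrals are over $t\in(s,s']$:
\begin{align}
Y(s')-Y(s)&\le16Ae^S\int e^{-u}\dd a(t)+\int\left(128e^{-2u}p_A+Y^2\right)\dd t+o(1),\label{e:dY}\\
p_A(s')-p_A(s)&\le\int e^{2u}Y^2\dd t+o(1),\label{e:dp}\\
p_{A'}(s')-p_{A'}(s)&\le\int\left(8\eps^{-2}Yp_A+e^{-2S}Y^2\right)\dd t+o(1).\label{e:dp2}
\end{align}
\end{lemma}

\begin{proof}
An edge inside a component changes nothing. We call an edge between two components an \emph{attachment to $C$} if it joins $C$ to an isolated vertex (choosing either end as $C$ if both are isolated), and a \emph{merger} otherwise. Attachments to $C$ are offered at rate at most $|C|$, and mergers of $C$ and $C'$ at rate $|C||C'|/n$.

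With one exception, we charge each \emph{offered} edge a non-negative upper bound for the increase that it would cause, whether or not it receives our colour. In the Achlioptas process we add the charges of all $r$ edges of the round. Every charge is $O_r(K^2)/n$ and $K^2=o(\sqrt n)$, so by Lemma~\ref{l:mart} it suffices to bound the compensators. We write $\hat k=\min\{k,K\}$.

\smallskip\noindent\emph{Proof of \eqref{e:dY}.}
For all $k,k'\ge1$ we have
\[
(k+k')\min\{k+k',K\}-k\hat k-k'\hat k'\le2\hat k\hat k' .
\]
Hence a merger of components of orders $k$ and $k'$ increases $nY$ by at most $2\hat k\hat k'$, and mergers contribute at rate at most $Y^2$. An attachment to a component of order $k$ increases $nY$ by at most $2\hat k+2\le4\hat k$. Attachments with $\theta k>2A$ therefore contribute at rate at most $4Y_{2A}\le128e^{-2u}p_A$.

The exception mentioned above is an attachment with $\theta k\le2A$, which we charge only if it receives our colour. It increases $nY$ by at most $8A/\theta\le16Ae^Se^{-u}$, which gives the first term of \eqref{e:dY}.

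\smallskip\noindent\emph{Proof of \eqref{e:dp}.}
Write $\psi=\psi_{A,t}$. Since $\psi''\le\psi'$, we have $\psi'(y+z)\le e^z\psi'(y)$ for $z\ge0$, and so
\[
\psi(y+\theta)-\psi(y)\le(e^\theta-1)\psi'(y).
\]
Thus attachments increase $p_A$ at rate at most
\[
\frac{e^{2S}}n(e^\theta-1)\sum_C|C|\,\psi'(\theta|C|).
\]
By \eqref{e:theta} and the monotonicity of $\psi_{A,t}$ in $t$, between arrivals $p_A$ decreases at least at this rate. These two contributions cancel, and only mergers remain.

For $y=\theta k$ and $y'=\theta k'$ we have, as $\psi(0)\ge0$,
\[
\psi(y+y')-\psi(y)-\psi(y')\le\int_0^y\!\!\int_0^{y'}\psi''(z+z')\dd z'\dd z\le\theta^2\hat k\hat k'\,g_A(y+y').
\]
So mergers increase $p_A$ at rate at most
\begin{equation}\label{e:mergers}
\frac{e^{2S}\theta^2}{2n^2}\sum_{|C|,|C'|\ge2}|C|\min\{|C|,K\}\,|C'|\min\{|C'|,K\}\;g_A\bigl(\theta|C|+\theta|C'|\bigr),
\end{equation}
where the sum is over ordered pairs. Since $g_A\le1$, this is at most $e^{2u}Y^2$.

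\smallskip\noindent\emph{Proof of \eqref{e:dp2}.}
We use \eqref{e:mergers} with $A'$ in place of $A$. If both $\theta|C|$ and $\theta|C'|$ are at most $(1+\eps)A$, then the factor $g_{A'}$ is at most $e^{-4S}$. Such pairs contribute at most $e^{2u-4S}Y^2\le e^{-2S}Y^2$. The other pairs contribute at most $e^{2S}\theta^2\,Y\,Y_{(1+\eps)A}$, which is at most $8\eps^{-2}Yp_A$ by Lemma~\ref{l:static}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sub}]
Let $U_*\ge1600$ be a sufficiently large absolute constant; we may assume that $S\ge U_*$. Define
\[
U_0:=S,\qquad U_{i+1}:=20\log U_i,\qquad A_0:=4S,\qquad A_{i+1}:=2\left(1+\frac1{U_i}\right)A_i+4S,
\]
stopping at the last index $I$ with $U_I\ge U_*$. Let $t_i:=S-U_i$ and $t^*:=t_I$. Since $U_I<e^{U_*/20}$, we have $t^*\ge S-O(1)$. Also $U_{i+1}\le U_i/2$ for $i<I$, and so $\sum_{i\le I}1/U_i\le2/U_*$.

If $V\ge40$ and $U\le40V$, then $20\log U\le40\log V$. By induction, $U_i\le40\log^{(i)}S$ up to and including the first $i$ for which $\log^{(i)}S<40$. As $U_*\ge1600$, it follows that $I\le\log^*S\le\log^*r$. Furthermore $A_{i+1}+4S\le2(1+1/U_i)(A_i+4S)$, and hence $A_i\le16\cdot2^iS$. Since $S\le\log r$ and $e^S=r/(2^{\log^*r}\log r)$, we obtain
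\begin{equation}\label{e:A}
A_ie^S\le16r\qquad\text{for all }i\le I .
\end{equation}

Suppose that the colour is frugal, and that the conclusions of Lemma~\ref{l:drift} hold with $(A,\eps,A')=(A_i,1/U_i,A_{i+1})$ for each $i<I$. We will show that
\begin{equation}\label{e:goal}
Y(t)\le u^3e^{-u}\qquad\text{for all }t\le t^* .
\end{equation}
This is true at time $0$, since $Y(0)=0$. Suppose that it first fails at time $\sigma\le t^*$.

\begin{claim}\label{c:p}
If $i<I$ and $t_i\le t\le\min\{t_{i+1},\sigma\}$, then $p_{A_i}(t)\le U_i^7\le e^{7u/20}$.
\end{claim}

\begin{proof}
The second inequality holds because $u\ge U_{i+1}=20\log U_i$. For the first, we show by induction that, whenever $t_i\le\sigma$,
\begin{equation}\label{e:ind}
p_{A_i}(t_i)\le\frac1{U_0}+\sum_{j<i}\frac1{U_j}\le1 .
\end{equation}
For $i=0$ this holds since $p_{A_0}(0)=2e^{2S-A_0}=2e^{-2S}$. Given \eqref{e:ind}, we apply \eqref{e:dp} and use that \eqref{e:goal} holds before time $\sigma$. For $t$ as in the claim, this gives
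\[
p_{A_i}(t)\le1+\int_0^{U_i}u^6\dd u+o(1)\le U_i^7 .
\]
If moreover $t_{i+1}\le\sigma$, then \eqref{e:dp2} and the inequality $p_{A_{i+1}}\le p_{A_i}$ give
\begin{align*}
p_{A_{i+1}}(t_{i+1})-p_{A_i}(t_i)
&\le8U_i^2\cdot U_i^7\int_{U_{i+1}}^{U_i}u^3e^{-u}\dd u+e^{-2S}\int_0^\infty u^6e^{-2u}\dd u+o(1)\\
&\le8U_i^{12}e^{-U_{i+1}}+6e^{-2S}+o(1)\le\frac1{U_i},
\end{align*}
since $e^{-U_{i+1}}=U_i^{-20}$ and $S\ge U_i$. This completes the induction.
\end{proof}

Let $v:=S-\sigma\ge U_*$. The function $(1+u)^2e^{-u}$ is decreasing for $u\ge1$, so by \eqref{e:frugal}
\[
\int_0^\sigma e^{-u}\dd a(t)\le\frac{(1+v)^2e^{-v}}r .
\]
We now apply \eqref{e:dY} with $A=A_i$ on the part of each interval $(t_i,t_{i+1}]$ up to time $\sigma$, and add the results. Using \eqref{e:A} and Claim~\ref{c:p}, we obtain
\[
Y(\sigma)\le256(1+v)^2e^{-v}+\int_v^\infty\left(128e^{-33u/20}+u^6e^{-2u}\right)\dd u+o(1)\le\frac12v^3e^{-v},
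\]
provided that $U_*$ is large enough. This contradicts the choice of $\sigma$, and so \eqref{e:goal} holds.

In particular $Y(t^*)\le1$. A component of order $k>K$ contributes $kK/n$ to $Y$, so every component at time $t^*$ has order at most $n/K=n^{4/5}$.
\end{proof}

\subsection{The supercritical regime}\label{s:super}
A \emph{$(\nu,k)$-configuration} is a collection of pairwise disjoint blocks, $\nu n/r^2$ of each colour, each of which has at least $k$ vertices. Here $\nu$ and $k\ge1$ are real numbers not depending on $n$. By discarding vertices we may assume that each block has exactly $\lceil k\rceil\le2k$ vertices.

The following three lemmas hold in both games. Each describes a phase of the strategy of deterministic length, and we restart the clock at the beginning of each phase.

\begin{lemma}[Seeding]\label{l:seed}
In time $1$ the player can whp build a $\bigl(r^{1/2},\frac13\log r\bigr)$-configuration.
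\end{lemma}

\begin{proof}
Start with $n/(20r)$ single vertices as the blocks of each colour, all in one family, and follow the priority rule. By Lemma~\ref{l:mass}, whp the load is at most $e/20+o(1)<1/5$ up to time $1$. While the load is at most $1/5$, Lemma~\ref{l:rates} shows that each block $B$ gains vertices at rate at least $|B|/2$ and loses none. Only one block changes at a time, so by thinning the jumps we see that the orders of the blocks dominate independent Yule processes of rate $1/2$.

For $\ell\in\mathbb N$, such a process has reached size $\ell$ by time $1$ with probability $(1-e^{-1/2})^{\ell-1}\ge3^{-(\ell-1)}$. For $\ell=\lceil\frac13\log r\rceil$ this is at least $r^{-2/5}$. By the law of large numbers, whp each colour has at least $r^{-2/5}n/(21r)\ge r^{1/2}n/r^2$ blocks of order at least $\ell$.
\end{proof}

The next lemma is the heart of the strategy. It produces blocks which are almost twice as large as those that unhindered growth would give in the same time.

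\begin{lemma}[Doubling]\label{l:double}
There is an absolute constant $\nu_*$ with the following property. Let $\nu\ge\nu_*$ and $1\le k\le r\nu^{-3/2}$, and set
\[
\beta:=(\log\nu)^{-1/10},\qquad\nu':=(\log\nu)^{1/3}.
\]
Then there is $T=T(\nu,k,r)>0$ such that in time $T$ the player can whp turn a $(\nu,k)$-configuration into a $(\nu',k')$-configuration, where
\[
k':=2(1-35\beta)ke^T .
\]
Moreover, $1\le k'\le r(\nu')^{-3/2}$.
\end{lemma}

\begin{proof}
We take $\nu_*$ large enough for the estimates below, and in particular so that $\beta\le1/100$. Let
\[
N:=\left\lfloor\tfrac12\log\nu\right\rfloor,\qquad q:=\beta^4/4,\qquad Q:=qN\le\log\nu .
\]
Define $s_0\ge0$ by $\nu ke^{s_0}=\beta r$, and let $s_h:=s_0+h$ and $T:=s_N$. For $1\le h\le N$ put $m_h:=\nu e^{-h}\ge\nu^{1/2}$. Note that
\begin{equation}\label{e:scale}
km_he^t=\beta r\,e^{t-s_h}.
\end{equation}

Since $\sum_hm_h\le\nu$, we can form disjoint families $\cF_1,\dots,\cF_N$, where $\cF_h$ consists of $m_hn/r^2$ of the given blocks of each colour. The remaining blocks are discarded. The family $\cF_h$ has deadline $s_h$, at which time it is discarded too. A further family $\cD$, initially empty, will hold the merged blocks. We follow the priority rule with the ranking
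\[
\cD>\cF_N>\cF_{N-1}>\dots>\cF_1 .
\]

Let $\kappa(t):=(1-20\beta)ke^t$, and call a block \emph{large} at time $t$ if it has at least $\kappa(t)$ vertices. During the \emph{window} $(s_{h-1},s_h]$, we call a pair of vertices a \emph{link} if its ends lie in large blocks of $\cF_h$ which have the same colour and whose union has at least $2\kappa(t)$ vertices. The last condition is automatic if the two blocks are distinct. A link is never claimed, since its ends have the same rank.

To \emph{accept} a link is to give it the colour of its blocks, and to transfer $\lceil2\kappa(t)\rceil\le3ke^t$ vertices of their union into a new block of $\cD$. In each window and each colour we accept the offered links until $qn/r^2$ of them have been accepted. In the Achlioptas process we do so only in rounds without a claim, taking one link if there are several.

Fix a colour, and let $z_h$ and $z_{\cD}$ be the masses of $\cF_h$ and $\cD$ in this colour. All the estimates below hold whp, for all colours simultaneously.

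\subsubsection*{The loads}
By the upper bound in Lemma~\ref{l:mass},
\begin{equation}\label{e:upper}
z_h\le\frac{2km_h}{r^2}+o(1),\qquad z_{\cD}\le\frac{3kQ}{r^2}+o(1).
\end{equation}
By \eqref{e:scale}, the load of $\cF_h$ at time $t$ is therefore at most $2\beta e^{t-s_h}+o(1)$. That of $\cD$ is at most $(3Q/m_N)\beta e^{t-s_N}+o(1)$, where $3Q/m_N\le1/2$. Let $\Lambda_h(t)$ be the load of $\cF_h$ together with all families of higher rank. Summing a geometric series, we get
\begin{equation}\label{e:load}
\Lambda_h(t)\le4\beta e^{t-s_h}\quad\text{for }t\le s_h,\qquad\text{and so}\qquad\int_0^{s_h}\Lambda_h(t)\dd t\le4\beta .
\end{equation}
It is here that the ranking matters: the last bound does not grow with $N$.

\subsubsection*{The links}
The total mass transferred out of $\cF_h$ is at most $3kq/r^2$, and $3q\le\beta m_h/2$. Hence, by Lemma~\ref{l:mass}, \eqref{e:upper} and \eqref{e:load}, for $t\le s_h$ we have
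\[
z_h(t)\ge\frac{km_h}{r^2}-8\beta\cdot\frac{2km_h}{r^2}-\frac{3kq}{r^2}-o(1)\ge(1-17\beta)\frac{km_h}{r^2}.
\]
The family $\cF_h$ has at most $m_hn/r^2$ blocks of our colour, so those which are not large have total mass at most $(1-20\beta)km_h/r^2$. By \eqref{e:scale}, throughout the $h$-th window the number of vertices in the large ones is at least
\[
3\beta\,\frac{km_he^tn}{r^2}=3\beta^2e^{t-s_h}\,\frac nr\ge\frac{\beta^2n}r .
\]
A pair of these vertices is a link unless it lies inside one block of order less than $2\kappa(t)$. So there are at least $\beta^4n^2/(2r^2)-O_r(n)$ links of our colour.

Until the quota is filled, each link is accepted at rate at least $(1-8\beta)/n$. This is clear in the colouring game. In the Achlioptas process it is enough that the other edges of the round meet no block, which has probability at least $1-2\Lambda_h\ge1-8\beta$. Thus links of our colour are accepted at total rate at least $\beta^4n/(3r^2)$. Since the window has length $1$ and $q=\beta^4/4$, Lemma~\ref{l:mart} shows that the quota is filled in every window.

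\subsubsection*{The merged blocks}
At time $T$ the family $\cD$ therefore has $Qn/r^2$ blocks of our colour, each of which was created with mass at least $2(1-20\beta)k/n$. By Lemma~\ref{l:mass}, \eqref{e:upper} and \eqref{e:load} with $h=N$,
\[
z_{\cD}(T)\ge2(1-20\beta)\frac{kQ}{r^2}-8\beta\cdot\frac{3kQ}{r^2}-o(1)\ge2(1-33\beta)\frac{kQ}{r^2}.
\]
In other words, these blocks have average order at least $k'+4\beta ke^T$.

Cut each of them into pieces of order exactly $\lceil k'\rceil\le3ke^T$, leaving fewer than $k'$ of its vertices unused. The pieces cover at least $4\beta ke^TQn/r^2$ vertices, so there are at least $\beta Qn/r^2$ of them. As
\[
\beta Q=\frac{\beta^5N}4\ge\frac19(\log\nu)^{1/2}\ge\nu',
\]
we obtain a $(\nu',k')$-configuration. Finally $k'\ge k\ge1$, and by \eqref{e:scale}
\[
k'\le2ke^T=\frac{2\beta r}{m_N}\le r\nu^{-1/2}\le r(\nu')^{-3/2}.\qedhere
\]
\end{proof}

\begin{lemma}[Sprinkling]\label{l:finish}
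Let $1\le k\le r/20$. Starting from a $(1,k)$-configuration, in time $\log(r/k)+O(1)$ the player can whp create a component of order at least $n/(90r)$ in every colour.
\end{lemma}

\begin{proof}
Put all the blocks into one family and follow the priority rule until the time $T$ given by $ke^T=r/20$. By Lemma~\ref{l:mass} the load at time $t$ is at most $2ke^t/r+o(1)$, whose integral over $[0,T]$ is at most $\frac1{10}+o(1)$. By the same lemma, each colour then keeps at least three quarters of its initial mass. So whp the union $V_j$ of the $n/r^2$ blocks of colour $j$ at time $T$ satisfies
\[
\frac n{30r}\le|V_j|\le\frac n{9r}.
\]

We now fix these disjoint sets. For a further time $T':=16200$ we give colour $j$ to every offered edge inside $V_j$. In the Achlioptas process we consider only the rounds in which exactly one offered edge lies inside this set. In both games the pairs in $V_j$ are accepted according to independent Poisson processes of rate at least $1/(2n)$.

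Suppose that at the end every component of colour $j$ has fewer than $|V_j|/3$ vertices in $V_j$. Then the blocks of colour $j$ can be split into two classes, each covering at least $|V_j|/3\ge n/(90r)$ vertices, with no edge of colour $j$ between the classes. The probability that such a split exists is at most
\[
2^{n/r^2}\exp\left(-\frac{T'}{2n}\Bigl(\frac n{90r}\Bigr)^2\right)=\Bigl(\frac2e\Bigr)^{n/r^2}=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:colour}(b) and~\ref{t:achlioptas}(b)]
Let $\nu_0:=r^{1/2}$ and $k_0:=\frac13\log r$. As $r$ is large, we have $\nu_0\ge\nu_*$ and $1\le k_0\le r\nu_0^{-3/2}$. We first build a $(\nu_0,k_0)$-configuration by Lemma~\ref{l:seed}.

Let $\nu_{i+1}:=(\log\nu_i)^{1/3}$ and $\beta_i:=(\log\nu_i)^{-1/10}$, and let $J$ be the first index with $\nu_J<\nu_*$. We apply Lemma~\ref{l:double} $J$ times, with phases of lengths $T_0,\dots,T_{J-1}$. Whp this gives a $(\nu_J,k_J)$-configuration with
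\begin{equation}\label{e:kJ}
k_J=2^Jk_0\,e^{T_0+\dots+T_{J-1}}\prod_{i<J}(1-35\beta_i).
\end{equation}
If $\nu_*$ is large enough, then $\nu_J\ge(\log\nu_*)^{1/3}\ge10$, and so $k_J\le r\nu_J^{-3/2}\le r/20$. We may therefore discard the surplus blocks and finish by Lemma~\ref{l:finish}.

It remains to add up the time. For large $\nu_*$ we have $\beta_i\le\beta_{i+1}/2$ whenever $i+1<J$. Since also $\beta_{J-1}\le1/100$, the product in \eqref{e:kJ} is bounded below by a positive absolute constant. The total time is thus
\[
1+\sum_{i<J}T_i+\log\frac r{k_J}+O(1)=\log r-\log\log r-J\log2+O(1).
\]

Finally, if $x\ge36$ then $(x/6)^{1/3}\ge x^{1/6}$. By induction, $\nu_i\ge(\log^{(i)}r)^{1/6}$ for as long as $\log^{(i)}r\ge36$. Since $\nu_J<\nu_*$, there is some $i\le J$ with $\log^{(i)}r<\nu_*^6$, and hence $J\ge\log^*r-O(1)$. So the total time is at most $\tau(r)+O(1)$, as required.
\end{proof}

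\section{Discussion}\label{s:discussion}
We have made no attempt to optimise $C_0$, and our results give no new information for small $r$. In particular, for the colouring game with two colours the threshold is only known to lie between $(2-\sqrt2)n$ and $0.733n$, see \cite{BFKLS}.

In the shorter range covered by Theorem~\ref{t:old}(a), some colour has only components of logarithmic order. Our truncation at $K=n^{1/5}$ gives only a polynomial bound, which is probably far from the truth.

\begin{question}
Can $n^{4/5}$ be replaced by $O_r(\log n)$ in Theorems~\ref{t:colour}(a) and~\ref{t:achlioptas}(a)?
\end{question}

On the other side of the threshold, our giants have order $\Omega(n/r)$. Some colour receives only $O(n\log r/r)$ edges, so this is best possible up to a factor of $O(\log r)$.

\begin{question}
For a large constant $x$, how large can the player make the smallest of the $r$ giants using $(\tau(r)+x)\frac n2$ edges?
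\end{question}

Finally, we have kept $r$ fixed throughout. Our strategy ends with $n/r^2$ blocks of each colour, which suggests that the behaviour changes when $r$ is close to $\sqrt n$.

\begin{question}
Let $r=r(n)\to\infty$. For which $r$ is the number of edges needed to create a component of order $\Omega(n/r)$ in every colour still $(\tau(r)+O(1))\frac n2$?
\end{question}

\end{document}
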